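\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\ra}{\mathrm{rank}}
\newcommand{\sel}{\mathrm{select}}
\newcommand{\acc}{\mathrm{access}}
\newcommand{\op}[1]{\mathrm{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\Large Polynomial Lower Bounds for Splitting and Concatenating\\ Dynamic Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A string of length $n$ over alphabet $[1..\sigma]$ can be maintained under symbol insertions and deletions, with access, rank and select queries, in optimal time $O(\lg n/\lg\lg n)$. We prove that splits and concatenations cannot be added at any comparable cost. For $\sigma\le n^{1-\eps}$, every cell probe structure with optimal query time and polylogarithmic symbol updates needs time $\sigma/\lg^{O(1)}n$ to split and concatenate. This is tight within polylogarithmic factors. The bound is still $\sigma/n^{o(1)}$ for any query time $o((\lg n/\lg\lg n)^2)$, and even for query time $\lg^{2+o(1)}n$ if symbol updates take optimal time. These results are unconditional, and they allow unlimited space, amortization, and randomization with errors. The method also shows that merging multisets, which takes polylogarithmic amortized time, needs worst-case time $n^{1-o(1)}$ if insertions are polylogarithmic and frequency queries take time $o((\lg n/\lg\lg n)^2)$. Finally, it gives a threshold at the same query time for a counting version of the multiphase problem.
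\end{abstract}

\section{Introduction}

Compressed text indexes, and compact representations of graphs, relations and inverted lists, are built on three queries over a string $S[1,n]$ with symbols in $[1..\sigma]$:
\begin{eqnarray*}
\acc(S,i) &=& \textrm{the symbol $S[i]$,}\\
\ra_a(S,i) &=& \textrm{how many of $S[1],\ldots,S[i]$ are equal to $a$,}\\
\sel_a(S,i) &=& \textrm{the least $j$ with $\ra_a(S,j)=i$.}
\end{eqnarray*}
We write $L=\lg n/\lg\lg n$ throughout. Navarro and Nekrich \cite{NN14} supported these queries, and the insertion and deletion of symbols, in time $O(L)$ for every alphabet. This is optimal \cite{FS89}, and it removed a factor $1+\lg\sigma/\lg\lg n$ from the earlier solutions.

They left two questions. One concerned worst-case update times; Munro and Nekrich \cite{MN15} later obtained optimal queries with worst-case updates. The other concerned \emph{block operations}: splitting a string at a given position, concatenating two strings, and thereby moving substrings. The known time for these is $O(\sigma\lg^{1+\eps}n)$ \cite{NS14}, and Navarro and Nekrich suggested that $O(\sigma\lg n)$ might be within reach. Both bounds are polynomial on large alphabets. Since the dependence on $\sigma$ turned out to be avoidable for all the other operations, one wants to know whether it can be avoided here too. We know of no earlier lower bound for block operations that grows polynomially with $\sigma$.

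In this paper we show that it cannot be avoided. Let $t_q$ be the time of $\ra$ (or of $\sel$), $t_u$ the time to insert or delete a symbol, and $t_b$ the time of a block operation. For $\sigma\le n^{1-\eps}$, words of $\Theta(\lg n)$ bits and polylogarithmic $t_u$, we prove
\[
t_b \;\ge\; \frac{\sigma}{2^{O(t_q(\lg\lg n)^2/\lg n)}\,\lg^{O(1)}n}.
\]
With optimal queries this is $\sigma/\lg^{O(1)}n$, which we match within polylogarithmic factors. On polynomial alphabets it is a polynomial cell probe lower bound, for operations that are described by $O(\lg n)$ bits, and it holds for every $t_q=o(L^2)$.

Read in the other direction, the trade-off says that $t_b\le\sigma^{1-\gamma}$ forces $t_q=\Omega(L\lg\sigma/\lg\lg n)$, for a constant $\gamma>0$ and $\sigma$ above a polylogarithmic threshold. This brings back exactly the factor that Navarro and Nekrich removed. Fast symbol updates make matters worse. If $t_u=O(L)$, as in their structure, and $\sigma$ is polynomial, the same assumption on $t_b$ forces $t_q=\lg^{2+\Omega(1)}n$.

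The proof shows that a query must read many cells written during each of many intervals of past updates. From one memory state, we try many alternative rearrangements of the string. Each of them serves $\sigma$ different queries. Thus, if block operations cost much less than $\sigma$, everything the alternatives write fits in a short message. A small sample of the cells of an interval then answers a noticeable fraction of all those queries. The counts produced by random rearrangements rarely coincide, so these answers reveal the updates of the interval, even to a decoder who cannot tell which answers are right.

Section~\ref{sec:related} places the result among previous bounds. Section~\ref{sec:model} defines the model and an abstract counting problem. Section~\ref{sec:basic} contains the argument for one interval. Section~\ref{sec:groups} chooses the intervals and concludes with Theorem~\ref{thm:count}, the general trade-off. Section~\ref{sec:seq} derives Theorem~\ref{thm:seq} for sequences, and Section~\ref{sec:upper} gives the matching upper bound. The proof of a probabilistic lemma is postponed to Section~\ref{sec:patterns}. Section~\ref{sec:app} gives applications, and Section~\ref{sec:concl} states what remains open.

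\section{Related Work}\label{sec:related}

He and Munro \cite{HM10} and Navarro and Sadakane \cite{NS14} supported queries and symbol updates in time $O((1+\lg\sigma/\lg\lg n)L)$ with wavelet trees. The structure of Navarro and Sadakane also splits and concatenates. The alphabet-independent structures \cite{NN14,MN15} do not.

On the side of lower bounds, Fredman and Saks \cite{FS89} introduced the division of the past into epochs and obtained $\Omega(L)$. P\u{a}tra\c{s}cu and Demaine \cite{PD06} reached $\Omega(\lg n)$ by counting the information transferred between intervals of time. Larsen \cite{Lar12} combined epochs with the cell sampling of Panigrahy et al.\ \cite{PTW10}, and proved $\Omega(L^2)$ for weighted range counting. This is still the highest known bound on the slowest operation of an explicit problem with $O(\lg n)$-bit operations.

Our problem is related to P\u{a}tra\c{s}cu's \emph{multiphase problem} \cite{Pat10}. There one preprocesses a family of sets, receives a further set $X$, and is then asked whether $X$ meets a given member of the family. Its conjectured polynomial hardness is unproved. Its original support was the 3SUM conjecture, which has been refuted \cite{AV26}. Ko \cite{Ko26a,Ko26b} recently proved $\Omega(L^2)$ bounds for it. These carry over to sequences: store a block per element of the universe, listing the sets that contain it, and move to the front the blocks of $X$. The outcome is $t_q=\Omega((\lg n/\lg(t_b\lg n))^2)$, which says nothing once $t_b$ is polynomial.

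Polynomial cell probe bounds are known as \emph{threshold} results. P\u{a}tra\c{s}cu and Thorup \cite{PT11} showed that dynamic connectivity with $o(\lg n)$ update time needs query time $n^{1-o(1)}$. The result closest to ours is by Clifford, Gr{\o}nlund and Larsen \cite{CGL15}. For the multiphase problem on $n$ sets of polylogarithmic size, in near-linear space, they showed that query time $o(L)$ forces time $n^{1-o(1)}$ to process $X$. This does not help with dynamic sequences, where query time $o(L)$ is impossible anyway.

\begin{table}[t]
\caption{Bounds for dynamic sequences with $\Theta(\lg n)$-bit words. Here $L=\lg n/\lg\lg n$, $\sigma\le n^{1-\eps}$, and $\gamma>0$ is a constant. Rows marked $*$ assume $\sigma=n^{\Omega(1)}$.}
\label{tab:res}
\begin{center}
\small
\begin{tabular}{l|l|l}
Source & Assumptions & Bound\\
\hline
\cite{NN14} & no block operations & $t_q,t_u=O(L)$\\
\cite{NS14} & & $t_b=O(\sigma\lg^{1+\eps}n)$\\
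\cite{FS89} & $t_u$ polylogarithmic & $t_q=\Omega(L)$\\
from \cite{Ko26b} $*$ & $t_b$ polylogarithmic & $t_q=\Omega(L^2)$\\
\hline
Ours & $t_u$ polylogarithmic, $t_q=O(L)$ & $t_b\ge\sigma/\lg^{O(1)}n$\\
Ours & $t_u$ polylogarithmic, $t_q=o(L^2)$ & $t_b\ge\sigma/n^{o(1)}$\\
Ours $*$ & $t_u=O(\lg n)$, $t_b\le\sigma^{1-\gamma}$ & $t_q=\Omega(\lg^2n/\lg\lg n)$\\
Ours $*$ & $t_u=O(L)$, $t_b\le\sigma^{1-\gamma}$ & $t_q=\lg^{2+\Omega(1)}n$\\
Ours & & $t_q,t_u=O(L)$, $t_b=O(\sigma\lg^{1+\eps}n)$
\end{tabular}
\end{center}
\end{table}

Table~\ref{tab:res} summarizes the situation. Our proof borrows several ideas. Epochs, information transfer and cell sampling come from the papers above. Paying once for many alternative futures is from Clifford et al.\ \cite{CGL15}, and related simulations appear in \cite{PT11}. The separate treatment of frequently probed cells follows Katz and Trevisan \cite{KT00}. We add a distribution of block moves whose answers form a list-decodable code at every time scale, and an argument that makes these tools work together. This lifts the threshold from $L$ to $L^2$, and beyond it when symbol updates are fast.

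\section{The Model and a Counting Problem}\label{sec:model}

We use the cell probe model \cite{Yao81}, so our lower bounds apply to the word RAM. The memory has $2^w$ cells of $w\ge\lg n$ bits. An operation sees its arguments and a random tape shared by all the operations. Its time is the number of cells it reads or writes.

Queries do not write. After any fixed sequence of operations, a query takes expected time at most $t_q$ and errs with probability at most $1/3$. The times of the other operations are at least $1$, and they are amortized. That is, the expected total time of any fixed sequence is at most the sum of the stated times, plus a term that does not depend on the sequence.

The \emph{counting problem} has parameters $s$, $g$ and $H$. There are $s$ \emph{rows} and $N=g^3H$ \emph{columns}. The columns are divided into $k=g^{12}$ \emph{zones}, which are intervals of equal length. A \emph{pattern} is a set of columns consisting of a prefix, possibly empty, of each zone. An \emph{item} is a triple $(a,r,j)\in[1..s]\times[1..H]\times[1..N]$, with row $a$ and column $j$. The operations are as follows.
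\begin{description}
\item[$\op{put}(a,r,j)$:] Adds an item. There is at most one item for each pair $(a,r)$.
\item[$\op{clear}$:] Receives the list of all the items and removes them.
\item[$\op{open}(X)$, $\op{close}(X)$:] Open and close a pattern $X$. Only queries may occur in between.
\item[$\op{count}(a,X)$:] While $X$ is open, returns the number of items with row $a$ and column in $X$.
\end{description}
Until Section~\ref{sec:seq}, $t_u$ is the time of a put, including its share of the later clear, and $t_q$ is the time of count. We call $t_p$ the time to open and close a pattern. We assume that $g\ge2^{12}$ and $H$ are powers of two, and that
\begin{equation}\label{eq:par}
(g\,t_uw)^{26}\le H\le 2^w/g^3,\qquad t_p\le\frac{s}{2^{19}g^3w^2t_u}.
\end{equation}

A \emph{random pattern} is drawn independently in each zone. We pick a uniform column of the zone and toss a fair coin. On heads we take the prefix that ends at that column, and on tails the empty prefix. For $v\in[1..N]^R$, let $f_X(v)$ be the number of entries of $v$ that belong to $X$. The next lemma says that a small fraction of these counts reveals much about $v$. It is proved in Section~\ref{sec:patterns}.

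\begin{lemma}\label{lem:list}
Let $R$ be a power of two with $g^{12}\le R\le H$. Let $P=8g^3Rw$, and let $X_1,\ldots,X_P$ be independent random patterns. With probability at least $0.99$ they are \emph{separating}, in the following sense. For every $y\in\mathbb{Z}^P$, the fraction of the vectors $v\in[1..N]^R$ that satisfy $f_{X_i}(v)=y_i$ for at least $P/g$ indexes $i$ is at most $g^{-R}$.
\end{lemma}

\section{Basic Argument}\label{sec:basic}

We first describe a random workload. Then we show that a query must read many cells of any interval whose writes are seldom read by later updates. We fix $\delta=2^{-12}$.

\subsection{Workload}

Let $J=\lceil2^{18}g^3w^2t_u\rceil$, so that $Jt_p\le s$ by \eqref{eq:par}. A \emph{phase} consists of $H$ \emph{rounds} followed by a clear. Round $r$ first executes $\op{put}(a,r,j)$ for every row $a$, each with an independent uniform column $j$. It then opens and closes $J$ independent random patterns. These patterns are never queried; they only exhaust any time the structure may have saved up.

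The workload is a long series of independent phases. The amortized cost of one is at most $sHt_u+HJt_p\le2sHt_u$. With enough phases to absorb the additive term, one of them has expected actual cost at most $4sHt_u$. We fix such a phase.

Choose uniformly a round $\tau\in[H/2+1..H]$ of that phase, and one of its $J$ patterns. The \emph{present} is the moment just before that pattern is opened. Round $r\le\tau$ has \emph{age} $\tau-r$. Each value of $\tau$ has probability $2/H$, which gives two bounds:
\begin{itemize}
\item For each fixed $d\le H/2$, the round of age $d$ has expected cost at most $8st_u$.
\item Opening a fresh random pattern at the present has expected cost at most $8st_u/J$. This is because it is distributed like the opening that the workload performs next.
\end{itemize}
A \emph{random query} opens a fresh random pattern $X$ at the present and asks $\op{count}(a,X)$ for a uniform row $a$.

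\subsection{Groups}

A \emph{group} is the set of the rounds whose ages lie in a fixed interval $[A,A+R)$, with $A\ge1$ and $A+R\le H/2$. We require that $R\ge g^{12}w$ be a power of two. For a group we define:
\begin{itemize}
\item $W$, the set of cells whose last write before the present happened during the group. We have $\E|W|\le8sRt_u$.
\item $T$, the \emph{transfer}. These are the cells read after the group and before the present, at a moment when their last write had happened during the group.
\item $K$, the expected number of cells of $W$ probed by the count of a random query.
\end{itemize}
Let $p=\delta/(t_uw)$ and $\kappa=\lfloor6K\rfloor$. In the rest of the section we derive a contradiction from the two assumptions
\begin{equation}\label{eq:ass}
\E|T|\le\delta sR\lg g/w\qquad\textrm{and}\qquad p^{\kappa}\ge8/g.
\end{equation}

Let $v^a\in[1..N]^R$ list the columns given to row $a$ during the group. The vectors $v^1,\ldots,v^s$ are uniform and independent.

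Draw fresh random patterns $X_1,\ldots,X_P$, with $P=8g^3Rw$. We open each of them \emph{separately}, always starting from the memory of the present. Let $V_i$ be the set of cells written by $\op{open}(X_i)$. Then
\begin{equation}\label{eq:pool}
\E\sum_i|V_i|\;\le\;8Pst_u/J\;\le\;\delta sR/w.
\end{equation}

Let $Q(a,i)$ be the set of cells of $W$ probed by $\op{count}(a,X_i)$. The pair $(a,i)$ is \emph{good} if that query answers correctly and $|Q(a,i)|\le\kappa$. By Markov's inequality, a uniform pair is good with probability at least $1-1/3-1/6=1/2$.

A row is \emph{good} if it is in at least $P/4$ good pairs. If fewer than $s/6$ rows are good, the fraction of good pairs is at most $\frac16+\frac56\cdot\frac14=\frac38$. Hence there are at least $s/6$ good rows with probability at least $(\frac12-\frac38)/\frac58=\frac15$.

\subsection{Sampling Cells}

A plain random sample of $W$ answers many queries, but they could all belong to a few rows. We prevent this by adding the cells on which a row depends heavily.

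\begin{lemma}\label{lem:sample}
Assume \eqref{eq:ass}, and fix an outcome with at least $s/6$ good rows. There is a set $Z\subseteq W$, with $|Z|\le sg^2\lg g+2p|W|$, such that at least $s/12$ rows $a$ have $P/g$ or more good pairs $(a,i)$ with $Q(a,i)\subseteq Z$.
\end{lemma}

\begin{proof}
Since $p\le1/2$, we have $\kappa\le\lg g$. Let $U$ contain each cell of $W$ independently with probability $p$.

Consider a good row $a$, and let $I$ be the set of the indexes of its good pairs, so $|I|\ge P/4$. A cell is \emph{heavy} for $a$ if it belongs to $Q(a,i)$ for more than $P/g^2$ indexes $i\in I$. There are at most $\kappa g^2\le g^2\lg g$ such cells. Let $Q_i$ be $Q(a,i)$ without them. Define $Y_i=p^{-|Q_i|}$ if $Q_i\subseteq U$, and $Y_i=0$ otherwise.

We have $\E Y_i=1$. If $Q_i$ and $Q_{i'}$ are disjoint, then $Y_i$ and $Y_{i'}$ are independent. Otherwise, $\E[Y_iY_{i'}]=p^{-|Q_i\cap Q_{i'}|}\le g/8$. Each $Q_i$ meets at most $\kappa P/g^2$ of the sets $Q_{i'}$. Thus $\sum_{i\in I}Y_i$ has mean $|I|$ and variance at most $|I|\kappa P/(8g)$. By Chebyshev's inequality, it falls below $|I|/2$ with probability at most $2\kappa/g\le1/8$. In that case we say that row $a$ \emph{fails}. If it does not fail, then $Q_i\subseteq U$ for at least $p^{\kappa}|I|/2\ge P/g$ indexes $i\in I$.

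More than half of the good rows fail with probability at most $1/4$, and $|U|>2p|W|$ with probability at most $1/2$. Take a set $U$ for which neither happens. Let $Z$ be $U$ together with the heavy cells of all the good rows.
\end{proof}

\subsection{Encoding and Decoding}

The \emph{message} lists the addresses and contents of the following cells:
\begin{itemize}
\item those of $T$, as they are at the end of the group;
\item those of $Z$, as they are at the present;
\item those of each $V_i$, as they are after opening $X_i$.
\end{itemize}
It has at most $M=|T|+\sum_i|V_i|+sg^2\lg g+2p|W|$ cells. By \eqref{eq:ass}, \eqref{eq:pool} and $R\ge g^{12}w$,
\[
\E M\;\le\;(\lg g+1+\lg g+16)\,\delta sR/w\;\le\;4\delta sR\lg g/w.
\]
Hence $M\le40\delta sR\lg g/w$ with probability at least $0.9$. We spend at most $3w$ bits per cell, and one bit to terminate each of the $P+2$ lists. Since $s\ge J$, we have $P+2\le\delta sR$. The message then has at most $121\delta sR\lg g<sR\lg g/24$ bits.

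The decoder is given all the random choices except $v^1,\ldots,v^s$. These include the tape, the present, the earlier phases, the other rounds, and all the patterns. It proceeds as follows.
\begin{enumerate}
\item It computes the memory at the start of the group, and overwrites the cells of $T$.
\item It executes the operations between the end of the group and the present. Each cell they read was last written after the group, or belongs to $T$, or has not been written since before the group. By induction, all the reads return the true values. The memory obtained is therefore correct outside $W$.
\item It overwrites the cells of $Z$.
\item For each pair $(a,i)$, it overwrites the cells of $V_i$ in a copy of this memory and runs $\op{count}(a,X_i)$. From the result it subtracts the contribution of the items put outside the group, which it knows. It calls the difference $y^a_i$.
\end{enumerate}
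Whenever this procedure does not produce an integer, we set $y^a_i=0$.

If $(a,i)$ is good and $Q(a,i)\subseteq Z$, then the query sees only true values, and $y^a_i=f_{X_i}(v^a)$. The other guesses can be arbitrary. Say that a message \emph{succeeds} if at least $s/12$ rows $a$ satisfy $y^a_i=f_{X_i}(v^a)$ for $P/g$ or more indexes $i$. We have shown that, with probability at least $0.2-0.1-0.01=0.09$, the patterns $X_i$ are separating and some message of fewer than $sR\lg g/24$ bits succeeds.

Now fix all that is given to the decoder, with separating patterns. The vectors $v^a$ remain uniform and independent, and each message determines all the $y^a$. By Lemma~\ref{lem:list} and a union bound over the sets of rows, a fixed message succeeds with probability at most $2^sg^{-sR/12}$. There are fewer than $2g^{sR/24}$ short messages. Thus one of them succeeds with probability at most $2^{s+1}g^{-sR/24}<0.01$.

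This contradiction shows that the two assumptions in \eqref{eq:ass} cannot both hold. Since $p^{\kappa}<8/g$ implies $6K\lg(1/p)>\lg g-3$, we obtain the following.

\begin{lemma}\label{lem:group}
If a group of $R$ rounds satisfies $\E|T|\le\delta sR\lg g/w$, then $K=\Omega(\lg g/\lg(t_uw))$.
\end{lemma}

\section{Choosing the Groups}\label{sec:groups}

Disjoint groups have disjoint sets $W$, so their values $K$ add up to at most $t_q$. It remains to find many disjoint groups with a small transfer. If updates are slow, each group must be much longer than the time that follows it. If they are fast, they cannot afford to read much of the past, and we can place many groups at each scale. One construction covers both cases.

Let $r_0$ be the least power of two that is at least $g^{12}w$, and let $\Lambda=\lg(H/(2r_0))$. By \eqref{eq:par} we have $2r_0\le\sqrt H$, so $\frac12\lg H\le\Lambda\le\lg H$. Let $\beta$ and $b$ be powers of two, at least one of them equal to $1$. Let $h$ be a positive integer with $h\lg(2\beta b)\le\Lambda$. Define
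\[
r_i=r_0(2\beta b)^i,\qquad R_i=\beta r_i.
\]
For $0\le i<h$ and $0\le j<b$, group $(i,j)$ has $A=r_i+jR_i$ and $R=R_i$. Its ages lie in $[r_i,r_{i+1})$, and $r_h\le H/2$. These are therefore $hb$ disjoint groups. Let $T_{ij}$ be their transfers.

\begin{lemma}\label{lem:transfer}
For every $j$ it holds that $\sum_i\E|T_{ij}|/R_i\le24st_u/\beta$.
\end{lemma}

\begin{proof}
Fix the execution of the phase, which does not depend on the present. Consider a read, made in round $\rho$, of a cell last written in round $\rho-d$ of the phase, with $d\ge1$. It can put that cell in the transfer of the group of ages $[A,A+R)$ only if
\[
0\le\tau-\rho<A\qquad\textrm{and}\qquad A\le\tau-\rho+d<A+R.
\]
At most $\min(A,R,d)$ values of $\tau$ satisfy both conditions, and none does if $d\ge A+R$.

In group $(i,j)$ we have $A=r_i$ if $b=1$, and $R=r_i$ if $\beta=1$. Hence the contribution of this read to the sum, averaged over $\tau$, is at most
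\[
\frac2H\sum_{i\,:\,d<r_{i+1}}\frac{\min(r_i,d)}{\beta r_i}\;\le\;\frac{2}{H\beta}\left(1+1+\frac12+\frac14+\cdots\right)=\frac{6}{H\beta}.
\]
The expected number of reads in the phase is at most $4sHt_u$.
\end{proof}

It follows that at least half of the groups have $\E|T|\le48sRt_u/(\beta h)$. Define
\[
x=\frac{t_uw}{\lg g\,\lg H},\qquad \mu=\frac{48t_uw}{\delta\lg g}=3\cdot2^{16}x\lg H,
\]
and note that $1\le\mu\le2^{14}t_uw$. If $\beta h\ge\mu$, then Lemma~\ref{lem:group} applies to those groups, and
\[
t_q=\Omega(hb\,\lg g/\lg(t_uw)).
\]
We use two choices of the parameters.

For the first, let $b=1$ and let $\beta$ be the least power of two that is at least $\max(1,(4\mu/\Lambda)^2)$. By \eqref{eq:par}, $\lg(2\beta)\le34+2\lg(t_uw)\le\Lambda$. Let $h=\lfloor\Lambda/\lg(2\beta)\rfloor$. Since $\lg(2\beta)\le2\sqrt\beta$, we have $\beta h\ge\Lambda\sqrt\beta/4\ge\mu$. This choice gives $hb=\Omega(\lg H/\lg(2+x))$.

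The second applies when $x\le2^{-20}$, which implies $\mu\le\Lambda/2$. Let $\beta=1$, $h=\lceil\mu\rceil\le2\mu$, and $2b=2^{\lfloor\Lambda/h\rfloor}$. Then $b\ge2^{\Lambda/(2\mu)}/4$ and $\Lambda/(2\mu)\ge2^{-20}/x$. This completes the general trade-off.

\begin{theorem}\label{thm:count}
Consider a structure for the counting problem, where $g\ge2^{12}$ and $H$ are powers of two and \eqref{eq:par} holds. Let $x=t_uw/(\lg g\lg H)$ and $c=2^{-20}$. Then
\[
t_q=\Omega\!\left(\frac{\lg g\,\lg H}{\lg(t_uw)\,\lg(2+x)}\right),
\qquad\textrm{and if $x\le c$,}\qquad
t_q=\Omega\!\left(x\,2^{c/x}\,\frac{\lg g\,\lg H}{\lg(t_uw)}\right).
\]
\end{theorem}

\section{Lower Bounds for Sequences}\label{sec:seq}

We now solve the counting problem with a dynamic sequence. From here on $t_u$, $t_b$ and $t_q$ have the meaning given in the Introduction.

Let $s=\sigma-1$, and use the symbol $\sigma$ as a blank. The string is $S=Y\,C_1C_2\cdots C_N$. Its prefix $Y$ consists of $H+1$ copies of $1\,2\cdots s$. The piece $C_j$ represents column $j$ and has $sH$ positions, one for each pair $(a,r)$, all initially blank. The cost of building $S$ goes into the additive term.

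To put $(a,r,j)$, we replace the blank at position $(a,r)$ of $C_j$ by $a$. A clear restores the blanks. Each replacement is a deletion and an insertion, so a put costs $4t_u$, including its share of the clear.

To open $X$, we move to the front of $S$ the at most $k$ substrings formed by the columns of $X$. To close it, we move them back. A move takes two splits and two concatenations, so $t_p=8g^{12}t_b$ is a valid bound.

While $X$ is open, its columns occupy the first $\ell=sH|X|$ positions, and $Y$ comes next. Let $m\le H$ be the answer to $\op{count}(a,X)$. Then
\[
\ra_a(S,\ell)=m,\qquad\sel_a(S,H+1)=\ell+(H-m)s+a.
\]
Hence a single query of either kind gives $m$.

It remains to set the parameters. Let $\sigma\le n^{1-\eps}$ and $t_uw=n^{o(1)}$, and define
\[
\lambda=\lg\frac{\sigma}{t_b\,t_uw^2}.
\]
Assume that $\lambda\ge205$ and that $n$ is large. Take
\[
\lg g=\left\lfloor\min\left(\frac{\lambda-25}{15},\,\frac{\eps\lg n}{100}\right)\right\rfloor\ge12,
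\qquad
\lg H=\left\lfloor\frac{\eps\lg n}{3}\right\rfloor.
\]
The string has length at most $2\sigma g^3H^2\le n$. We check \eqref{eq:par} with $4t_u$ in place of $t_u$. The condition on $H$ holds because $(4g\,t_uw)^{26}\le n^{0.26\eps+o(1)}$ and $g^3H\le n$. The condition on $t_p$ holds because $g^{15}\le2^{\lambda-25}$ and $s\ge\sigma/2$. Finally, $\lg H=\Theta(\lg n)$, and $\lg g=\Theta(\lambda)$ since $\lambda\le\lg n$. Theorem~\ref{thm:count} now yields our main result.

\begin{theorem}\label{thm:seq}
For every $\eps>0$ there is $c>0$ with the following property. Let $\sigma\le n^{1-\eps}$, $w\ge\lg n$ and $t_uw=n^{o(1)}$. Consider a cell probe structure for strings over $[1..\sigma]$ of total length at most $n$. Suppose that it inserts and deletes symbols in amortized time $t_u$, splits and concatenates in amortized time $t_b$, and answers either $\ra$ or $\sel$ in expected time $t_q$ with error probability at most $1/3$. If $\lambda=\lg(\sigma/(t_bt_uw^2))\ge205$ and $x=t_uw/(\lambda\lg n)$, then
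\[
t_q=\Omega\!\left(\frac{\lambda\lg n}{\lg(t_uw)\,\lg(2+x)}\right),
\qquad\textrm{and if $x\le c$,}\qquad
t_q=\Omega\!\left(x\,2^{c/x}\,\frac{\lambda\lg n}{\lg(t_uw)}\right).
\]
\end{theorem}

When $t_u$ and $w$ are polylogarithmic, the first bound gives $\lambda=O(1+t_q(\lg\lg n)^2/\lg n)$. Solving for $t_b$, we get the trade-off announced in the Introduction.

\begin{corollary}\label{cor:block}
Let $\sigma\le n^{1-\eps}$, and let $t_u$ and $w$ be polylogarithmic. Then
\[
t_b\ge\sigma\big/\big(2^{O(t_q(\lg\lg n)^2/\lg n)}\lg^{O(1)}n\big).
\]
In particular, $t_b\ge\sigma/\lg^{O(1)}n$ if $t_q=O(L)$, and $t_b\ge\sigma/n^{o(1)}$ if $t_q=o(L^2)$.
\end{corollary}

If $w=\Theta(\lg n)$, $t_u$ is polylogarithmic and $t_b\le\sigma/n^{\gamma}$, then $\lambda=\Theta(\lg n)$ and $x=\Theta(t_u/\lg n)$. Substituting these values in Theorem~\ref{thm:seq} shows how queries slow down as symbol updates get faster.

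\begin{corollary}\label{cor:query}
Let $\sigma\le n^{1-\eps}$, $w=\Theta(\lg n)$, and $t_b\le\sigma/n^{\gamma}$ for a constant $\gamma>0$. Then
\[
t_q=\begin{cases}
\Omega(L^2)&\textrm{if $t_u=\lg^{O(1)}n$,}\\
\Omega(\lg^2n/\lg\lg n)&\textrm{if $t_u=O(\lg n)$,}\\
\lg^{2+\Omega(1)}n&\textrm{if $t_u=O(L)$,}\\
\lg^{\omega(1)}n&\textrm{if $t_u=o(L)$,}\\
n^{\Omega(1)}&\textrm{if $t_u=O(1)$.}
\end{cases}
\]
\end{corollary}

\section{A Matching Upper Bound}\label{sec:upper}

We show that Corollary~\ref{cor:block} is tight for optimal query time. The construction is a standard tree of counters over chunks, and we do not try to compress it. We use two known results on a RAM with $\Theta(\lg n)$-bit words.

The first is that a string of length $m\le n^{O(1)}$ can be stored in $O(m+\sigma)$ words, with queries in time $O(L)$ and symbol updates in amortized time $O(L)$ \cite[Thm.~1]{NN14}. The second is that $d=O(\lg^{\eps'}n)$ counters, for a small constant $\eps'>0$, can be kept in $O(d)$ words so that prefix sums, searches for a prefix sum, and changes by $\pm1$ take constant time \cite{RRR01}. This structure is built in time $d^{O(1)}$.

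Let $D=\sigma\lceil\lg^{\eps}n\rceil$. We cut each string into \emph{chunks} of fewer than $4D$ symbols, so that any two adjacent chunks have more than $D$ symbols in total. Each chunk is stored with the first structure, and can be rebuilt in time $O(DL)$.

The chunks of a string are the leaves of a B-tree of degree $\Theta(\lg^{\eps'}n)$, whose height is $O(L)$. An internal node holds $\sigma+1$ copies of the second structure. One stores the lengths of its children, and the others store how many times each symbol occurs below each child. We choose $\eps'$ so small that a node is built in time $O(D)$.

A query descends to one chunk, spending constant time per node, and finishes inside the chunk. A symbol update does the same, and changes two counters per node. When a chunk reaches length $4D$ we cut it in halves. When two adjacent chunks have total length at most $D$ we merge them. A split cuts one chunk and splits the tree, and a concatenation joins two trees. Each of these structural changes rebuilds $O(1)$ chunks and $O(L)$ nodes, in time $O(DL)$.

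For the amortization, give a chunk of length $m$ the potential $CL\,(D+\max(0,m-2D))$, for a large constant $C$. A halving or a merge releases $CLD$, which pays for it. A symbol update adds at most $CL$, and a block operation adds at most $CLD$. This proves the following.

\begin{theorem}\label{thm:upper}
Let $\sigma\le n$, and let $\eps>0$ be a constant. A collection of $z$ strings of total length at most $n$ can be stored in $O(n+z\sigma\lg^{\eps}n)$ words, so that $\acc$, $\ra$ and $\sel$ take time $O(L)$, symbol insertions and deletions take amortized time $O(L)$, and splits and concatenations take amortized time $O(\sigma\lg^{1+\eps}n)$.
\end{theorem}

\section{Properties of Random Patterns}\label{sec:patterns}

We now prove Lemma~\ref{lem:list}. For $v\in[1..N]^R$ and a column $j$, let $c_v(j)$ be the number of entries of $v$ that lie in the zone of $j$ and are at most $j$. Two vectors $v$ and $v'$ are \emph{close} if $c_v(j)\ne c_{v'}(j)$ for fewer than $N/g^6$ columns $j$. We show that close pairs are rare, and that random patterns distinguish all the other pairs.

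\subsection{Few Vectors Are Close to a Given One}

Fix $v$, and divide the columns into $g^3R$ intervals of equal length, called \emph{strips}. Since $g^{12}\le R\le H$ are powers of two, this is possible, and every zone is a union of strips. Mark the first and last strip of each zone. Also mark each strip that contains an entry of $v$, and its two neighbors. At most $2k+3R\le5R$ strips are marked.

Suppose that $v'$ has an entry in an unmarked strip. That strip and its two neighbors lie in one zone, and $c_v$ is constant on the three of them. On the other hand, every value of $c_{v'}$ on the right neighbor exceeds every value on the left neighbor. Hence $c_v$ and $c_{v'}$ differ on all the columns of one of the two neighbors.

Thus, if $v'$ has entries in $z$ unmarked strips, the two functions differ on at least $zN/(2g^3R)$ columns. If $v'$ is close to $v$, this implies $z<2R/g^3\le R/2$.

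Now reveal the entries of a uniform $v'$ one at a time. Each falls in a marked or already occupied strip with conditional probability at most $6/g^3$. If $v'$ is close to $v$, at least $R/2$ entries do so. Therefore
\begin{equation}\label{eq:close}
\Pr_{v'}[v'\textrm{ is close to }v]\;\le\;2^R(6/g^3)^{R/2}=(24/g^3)^{R/2}\;\le\;\frac{g^{-R}}{2g}.
\end{equation}

\subsection{Other Pairs Are Distinguished}

Let $v$ and $v'$ not be close. Let $j_z$ be the column and $\xi_z\in\{0,1\}$ the coin that a random pattern $X$ chooses in zone $z$. Then
\[
f_X(v)-f_X(v')=\sum_{z=1}^k\xi_z\,(c_v(j_z)-c_{v'}(j_z)).
\]
Let $B$ be the number of zones with $c_v(j_z)\ne c_{v'}(j_z)$. It is a sum of independent indicators, and its mean is $\nu\ge(N/g^6)(k/N)=g^6$.

Erd\H{o}s \cite{Erd45} proved that, among the $2^B$ subset sums of $B$ nonzero reals, at most $\binom{B}{\lfloor B/2\rfloor}\le2^B/\sqrt{B+1}$ take any given value. Moreover,
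\[
\E\,\frac1{B+1}=\int_0^1\E\,u^B\,du\;\le\;\int_0^1e^{-\nu(1-u)}\,du\;\le\;\frac1\nu.
\]
Conditioning on the $j_z$ and using Jensen's inequality, we get
\[
\Pr[f_X(v)=f_X(v')]\;\le\;\E\,(B+1)^{-1/2}\;\le\;g^{-3}.
\]

Among $P=8g^3Rw$ independent patterns, the expected number with equal counts is thus at most $8Rw$. By the Chernoff bound, it reaches $2P/g^3$ with probability at most $e^{-8Rw/3}$. There are at most $N^{2R}\le2^{2Rw}$ pairs of vectors. Hence, with probability at least $0.99$, every pair that is not close has equal counts on fewer than $2P/g^3$ of the patterns.

\subsection{The Final Count}

We finish with the usual argument for the Johnson bound. Fix patterns with the property just obtained, and fix $y\in\mathbb{Z}^P$. Let $\mathcal F$ be the set of the vectors $v$ with $f_{X_i}(v)=y_i$ for at least $P/g$ indexes.

Suppose that $\mathcal F$ contains $2g$ vectors, no two of which are close. Their sets of indexes have pairwise intersections of size below $2P/g^3$. The union of those sets then has size at least
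\[
2g\cdot\frac Pg-\binom{2g}{2}\frac{2P}{g^3}\;\ge\;2P-\frac{4P}g\;>\;P,
\]
which is impossible.

Therefore a maximal subset of $\mathcal F$ without close pairs has fewer than $2g$ members, and every vector in $\mathcal F$ is close to one of them. By \eqref{eq:close}, $\mathcal F$ contains at most a fraction $g^{-R}$ of all the vectors. This proves Lemma~\ref{lem:list}.

\section{Extensions and Applications}\label{sec:app}

Theorem~\ref{thm:count} applies to any structure that solves the counting problem. We give two further cases, both with $w=\Theta(\lg n)$ and polylogarithmic $t_u$.

For a constant $0<\gamma<1$, let $s=\lfloor n^{1-\gamma/4}\rfloor$. Let $g$ and $H$ be the largest powers of two not exceeding $n^{\gamma/200}$ and $n^{\gamma/5}$, respectively. For large $n$ we have $sH\le n$, $HN\le n^{\gamma/2}$ and $s+HN\le n$. Moreover, \eqref{eq:par} holds whenever $t_p=O(n^{1-\gamma/2})$, and then Theorem~\ref{thm:count} gives $t_q=\Omega(L^2)$.

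\subsection{Mergeable Multisets}

Consider multisets over $[1..n]$, of total size at most $n$. We can insert an element, merge two multisets into one, and ask how many times an element occurs in a multiset. Balanced trees support insertions and queries in time $O(\lg n)$. If a merge moves the smaller multiset into the larger, then all the merges together cost $O(\lg^2n)$ per inserted element. We show that this amortization cannot be removed.

Suppose that all the time bounds hold for each single operation, and that a merge takes time $n^{1-\gamma}$. We keep one multiset per column, and $\op{put}(a,r,j)$ inserts $a$ into the $j$th. To open $X$, we merge its columns into an extra multiset, initially empty, on which we run the queries.

We also log the previous contents of every cell that is written, which costs a constant factor in time. A close or a clear restores the memory from the log. Then $t_p=O(Nn^{1-\gamma})=O(n^{1-\gamma/2})$, so $t_q=\Omega(L^2)$. As $\gamma$ is arbitrary, we obtain an exponential gap between amortized and worst-case time.

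\begin{theorem}\label{thm:merge}
Any structure for mergeable multisets with polylogarithmic worst-case insertion time and query time $o(L^2)$ needs worst-case time $n^{1-o(1)}$ to merge. The same holds for concatenating strings over $[1..n]$ that support only appending a symbol, concatenation and $\ra$.
\end{theorem}

The second statement follows by storing each multiset as a string, together with its length.

\subsection{Graphs and the Multiphase Problem}

Consider a graph on $n$ vertices, under edge insertions and deletions, where vertices can be switched on and off. A query asks how many neighbors of a vertex are on. Keeping a counter per vertex gives constant-time queries and edge updates, and $O(n)$ time per switch.

Create a vertex for each row $a$ and one for each pair $(r,j)$. The item $(a,r,j)$ is the edge between $a$ and $(r,j)$. To open $X$, we switch on all the vertices $(r,j)$ with $j\in X$, and to close it we switch them off. If a switch takes amortized time $n^{1-\gamma}$, then $t_p\le2HNn^{1-\gamma}=O(n^{1-\gamma/2})$. Thus the simple solution is nearly optimal over a wide range of query times.

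\begin{theorem}\label{thm:graph}
Any structure that updates edges in polylogarithmic amortized time, and counts the neighbors of a vertex that are on in time $o(L^2)$, needs amortized time $n^{1-o(1)}$ to switch a vertex.
\end{theorem}

The neighborhoods of the row vertices form a family of sets, and the vertices that are on form one more set. Theorem~\ref{thm:graph} is therefore a threshold result for the multiphase problem, in the version where the family is built by updates and a query returns the size of the intersection. The threshold is at query time $L^2$, against $L$ in the theorem of Clifford et al.\ \cite{CGL15}. Their theorem is not subsumed, because it concerns Boolean answers and assumes small space instead of fast updates.

\section{Conclusions and Further Challenges}\label{sec:concl}

For $\sigma\le n^{1-\eps}$, we have determined the cost of block operations in a sequence with optimal queries and polylogarithmic symbol updates: it is $\sigma$, up to polylogarithmic factors. Thus the alphabet independence achieved by Navarro and Nekrich does not extend to splits and concatenations. Any polynomial saving over $\sigma$ has to be paid for with query time $\Omega(L^2)$, and with more than $\lg^2n$ if symbol updates remain optimal.

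Our bounds are trade-offs. They do not exclude a structure that performs all the operations in time, say, $O(\lg^3n)$. Excluding it would raise the highest known lower bound for dynamic problems, and there is evidence that current methods cannot do so \cite{Ko26a,KLMS26}.

Two other questions seem more accessible. One is to close the polylogarithmic gap between Corollary~\ref{cor:block} and Theorem~\ref{thm:upper}. The other is to prove the same threshold for queries that only ask whether a symbol occurs in a prefix. Lemma~\ref{lem:list} needs answers that rarely coincide, so it does not apply to Boolean queries.

\end{document}
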